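\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\de}{\mathop{}\!\mathrm d}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\sS}{\mathscr S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\pagestyle{plain}

\title{A short proof of microcanonical phase transitions for point vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the maximal entropy of the mean field vortex system as a function of
the energy. Benedetto, Caglioti and Nolasco showed that it can have any number
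of first order phase transitions, on unions of nearly circular domains and on
dumbbell domains.

We give a short proof of their two theorems. It rests on the exact solution for
identical disks and on an elementary principle: if the inverse temperature jumps
over a value without taking it, it does the same on nearby domains. We also find
that two deformed disks suffice for any number of transitions, near prescribed
energies.
\end{abstract}

\maketitle

\section{Introduction}

Onsager \cite{O} observed that point vortices in a bounded region have negative
temperature states. In the mean field limit the equilibria maximize the entropy
at fixed energy \cite{CLMP1,CLMP2,K}. The maximal entropy is a concave function
of the energy on the domains called of first kind, such as the disk, and it is
not concave on those of second kind \cite{CLMP2}. On convex domains of second
kind it is smooth and convex at high energy \cite{BJLY}.

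Benedetto, Caglioti and Nolasco \cite{BCN} discovered that the entropy can also
have corners. Their examples are unions of round or slightly deformed disks, and
the dumbbell domains made by connecting these with thin channels. They compare
branches of solutions of the mean field equation on the disconnected set. They
then rebuild these branches on the dumbbell, through a uniform invertibility
estimate and a contraction argument, and prove that the entropies of the
branches converge with their derivatives.

In this paper we show that the branches need not be rebuilt. Suppose that the
slope of the entropy $\sS$ jumps upward across a value $\beta_*$, which is not
the inverse temperature of any maximizer at that energy. Then
$\sS(E)-\beta_*E$ has a strict local minimum, so it has a local minimum on
nearby domains too. If this new minimum were not a corner, it would carry a
maximizer with inverse temperature $\beta_*$, and compactness forbids this.

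This principle handles channels and unequal radii at once. At low energy only
identical disks are left, and there one-variable calculus replaces the plots
used in \cite{BCN}. At high energy we replace the joint expansion in energy and
deformation of \cite{BCN} by one Taylor expansion at fixed energy, and we place
the transitions by partial fractions. The theory of domains of first and second
kind is not used.

\vskip.3cm

Let us fix the notation. A \emph{domain} is a bounded open set
$\Lambda\subset\R^2$ with smooth boundary, not necessarily connected. A
probability density $\rho$ on $\Lambda$ has entropy and energy
\[
 \cS(\rho)=-\int\rho\ln\rho,\qquad
 \cE(\rho)=\frac12\int\rho\Psi=\frac12\int|\nabla\Psi|^2 .
\]
Here $\Psi(x)=\int G_\Lambda(x,y)\rho(y)\de y$ is the stream function, and
$G_\Lambda$ is the Dirichlet Green function of $-\Delta$. Both $\rho$ and $\Psi$
are extended by zero. The Microcanonical Variational Principle (MVP) is
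\[
 \sS(E)=\sS_\Lambda(E)=\sup\{\cS(\rho):\ \cE(\rho)=E\}.
\]
We only consider $E>E_m$, where $E_m$ is the energy of $\rho_m=1/|\Lambda|$. The
maximizers then solve the mean field equation (MFE)
\begin{equation}\label{eq:mfe}
 -\Delta\Psi=\rho=\frac1Z\e^{-\beta\Psi},\qquad Z=\int_\Lambda\e^{-\beta\Psi},
\end{equation}
with inverse temperature $\beta<0$ (Lemma \ref{lem:max}). A \emph{first order
phase transition} is an energy at which the one-sided derivatives $\sS'_-$ and
$\sS'_+$ exist and differ.

We prove the following two theorems.

\begin{main}[Low energy phase transitions]
Let $\Lambda$ consist of $N\ge3$ disjoint disks whose radii have ratios close
enough to $1$. Then $\sS_\Lambda$ has a first order phase transition at some
$E_*>E_m$ (Theorem \ref{thm:low}). When the disks are connected by thin enough
channels, the resulting dumbbell domain has one near $E_*$
(Theorem \ref{thm:dumbbell}).
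\end{main}

\begin{main}[High energy phase transitions]
For each $N\ge2$ there is $\bar E$ with the following property. Given $K\ge 1$
and $\bar E<E_1<\dots<E_K$, there is a disjoint union of $N$ arbitrarily small
deformations of the unit disk with $K$ first order phase transitions,
arbitrarily close to $E_1,\dots,E_K$ (Theorem \ref{thm:high}). All of them
survive when the components are connected by thin enough channels
(Theorem \ref{thm:dumbbell}).
\end{main}

The first statement, and the second with $K=N$ and $E_1$ large, give the two
main theorems of \cite{BCN}. We also recover the count of maximizers in
\cite[Theorem 5.6]{BCN}. The abstract of \cite{BCN} mentions in addition
convexity at large energy, which is not part of either theorem. We prove it on
bounded energy intervals (Proposition \ref{prop:convex}), and make no claim on a
whole half-line.

From \cite{BCN} we take the type of examples, the parametrization of the
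solutions on disks, the comparison of branches through $\de S=\beta\de E$, and
an exchange argument used in Section~5. Proposition \ref{prop:exp} extends to
all Fourier modes the computation made there for the second mode. No result of
\cite{BCN} is assumed. Lemmas \ref{lem:comp} and \ref{lem:max}\,(i),(ii) are
versions of facts from \cite{CLMP2}. Linearizing the energy constraint is an
idea of Turkington and Whitaker \cite{TW}, and Proposition \ref{prop:der} is a
formula of Danskin type \cite{D}.

\vskip.3cm

Section 2 contains the stability principle, and Section 3 solves the MVP for
identical disks. Section 4 treats the disconnected examples and Section 5 the
dumbbells. The computations with the linearized equation are in the Appendix.

\section{MVP for varying domains}

We write $\Omega_n\to\Lambda$ if the domains $\Omega_n$ lie in a fixed ball,
contain the domain $\Lambda$, and $|\Omega_n\setminus\Lambda|\to0$. The constant
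sequence is allowed. We shall use Gibbs' inequality
\begin{equation}\label{eq:gibbs}
 \cS(\rho)+\int\rho\varphi\le\ln\int_\Lambda\e^\varphi ,
\end{equation}
in which equality holds only when $\rho$ is proportional to $\e^\varphi$.

\begin{lemma}\label{lem:comp}
Let $\Omega_n\to\Lambda$, and let $\rho_n$ be probability densities on
$\Omega_n$ with entropies bounded below. Then the $\Psi_n$ are uniformly
bounded. Along a subsequence, $\rho_n$ converges weakly in $L^1$ to a
probability density $\rho$ on $\Lambda$, and $\Psi_n$ converges a.e.\ to its
stream function $\Psi$. Moreover
\[
 \cS(\rho)\ge\limsup\cS(\rho_n),\qquad
 \int\rho_n\Psi_n^k\to\int\rho\Psi^k\quad(k=1,2).
\]
In particular the energies converge.
\end{lemma}

\begin{proof}
Let $d$ be the diameter of the ball. By the maximum principle,
$0\le2\pi G_{\Omega_n}(x,y)\le\ln(d/|x-y|)$. So \eqref{eq:gibbs} gives
$0\le2\pi\Psi_n\le\ln(2\pi d^2)-\cS(\rho_n)$. Since
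$\int|\nabla\Psi_n|^2=\int\rho_n\Psi_n$, the $\Psi_n$ are also bounded in $H^1$.
The entropy bound makes the $\rho_n$ uniformly integrable. Along a subsequence,
then, $\rho_n\to\rho$ weakly in $L^1$, and $\Psi_n\to\Psi$ weakly in $H^1$ and
a.e.

Both limits vanish a.e.\ outside $\Lambda$. As $\pa\Lambda$ is smooth,
$\Psi\in H_0^1(\Lambda)$, and $-\Delta\Psi=\rho$ in $\Lambda$. The entropy is
weakly upper semicontinuous, by concavity and Fatou's lemma. The integrals
converge by Egorov's theorem and uniform integrability.
\end{proof}

\begin{lemma}\label{lem:max}
Let $E>E_m$.
\begin{enumerate}[(i)]
\item The MVP has a maximizer, and $\sS(E)=\max\{\cS(\sigma):\cE(\sigma)\ge E\}$.
\item Every maximizer $\rho$ solves \eqref{eq:mfe} for a unique $\beta$, and
$\beta<0$.
\item For such a $\rho$ the variance $V=\int\rho(\Psi-2E)^2$ is positive, and
\begin{equation}\label{eq:barrier}
 \sS(E+s)\ge\sS(E)+\beta s-s^2/V
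\end{equation}
whenever $|s|\le V/\|\Psi\|_\infty$ and $E+s>E_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Uniform densities on small disks have arbitrarily large energy. By
Lemma \ref{lem:comp}, $\cS$ has a maximizer on $\{\cE\ge E\}$. Its energy is
$E$, since otherwise mixing it with a little of $\rho_m$ would raise the entropy
within this set.

(ii) The energy is a positive quadratic form, so
\begin{equation}\label{eq:tangent}
 \cE(\sigma)\ge\int\sigma\Psi-E .
\end{equation}
By (i), $\rho$ therefore maximizes $\cS$ under the linear constraint
$\int\sigma\Psi=2E$.

We claim that $2E<\|\Psi\|_\infty$. Otherwise $\rho$ is carried by the level set
$\{\Psi=2E\}$, and by maximality it is uniform there. Then
$\Psi\in H^2_{\rm loc}(\Lambda)$, so $\rho=-\Delta\Psi$ vanishes a.e.\ on the
level set, which is absurd.

Let $\sigma_t$ be the probability density proportional to $\e^{t\Psi}$. The
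integral $\int\sigma_t\Psi$ is at most $E_m+E<2E$ at $t=0$, and tends to
$\|\Psi\|_\infty$ as $t\to\infty$. So it equals $2E$ for some $t>0$, and then
\eqref{eq:gibbs} forces $\rho=\sigma_t$. Since $\Psi$ is not constant, $\beta$
is unique and $V>0$.

(iii) The probability density $\sigma=\rho\,(1+s(\Psi-2E)/V)$ satisfies
$\int\sigma\Psi=2E+s$. Hence $\cE(\sigma)\ge E+s$ by \eqref{eq:tangent}. Using
$\ln y\le y-1$,
\[
 \cS(\sigma)\ge-\int\sigma\ln\rho-\int\sigma\Big(\frac\sigma\rho-1\Big)
 =\cS(\rho)+\beta s-\frac{s^2}V ,
\]
and (i) gives \eqref{eq:barrier}.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $\Omega_n\to\Lambda$ and $E_n\to E>E_m(\Lambda)$. Then
$\sS_{\Omega_n}(E_n)\to\sS_\Lambda(E)$. Any sequence of maximizers $\rho_n$ in
$\Omega_n$ with energies $E_n$ has a subsequence which converges, as in
Lemma \ref{lem:comp}, to a maximizer in $\Lambda$ with energy $E$. Along it,
$(V_n,\beta_n,Z_n)\to(V,\beta,Z)$.
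\end{lemma}

\begin{proof}
Lemma \ref{lem:comp} gives $E_m(\Omega_n)\to E_m(\Lambda)$, so
Lemma \ref{lem:max} applies for large $n$. Since $G_{\Omega_n}\ge G_\Lambda$,
its parts (i) and (iii) give
\[
 \sS_{\Omega_n}(E_n)\ge\sS_\Lambda(E_n)\ge\sS_\Lambda(E)-o(1).
\]
By Lemma \ref{lem:comp}, every limit of the $\rho_n$ has energy $E$ and entropy
at least $\sS_\Lambda(E)$. So it is a maximizer, the entropies converge, and
$V_n\to V>0$ along the subsequence.

Apply \eqref{eq:barrier} in $\Omega_n$ with a fixed small $s<0$. The left side
is at most $\ln|\Omega_n|$, so the negative numbers $\beta_n$ are bounded. Hence
so is $\ln Z_n=\cS(\rho_n)-2\beta_nE_n$. Passing to the limit in
$\rho_n=\e^{-\beta_n\Psi_n}/Z_n$ shows that $(\beta,Z)$ is the only limit point
of $(\beta_n,Z_n)$.
\end{proof}

Let $B(E)=B_\Lambda(E)$ be the set of inverse temperatures of the maximizers
with energy $E$. Lemma \ref{lem:conv} with $\Omega_n=\Lambda$ shows that $B(E)$
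is compact and that $\sS$ is continuous.

\begin{proposition}[One-sided derivatives]\label{prop:der}
For $E>E_m$,
\[
 \sS'_-(E)=\min B(E),\qquad \sS'_+(E)=\max B(E).
\]
\end{proposition}

\begin{proof}
Let $0\ne s_n\to0$, and take maximizers $\rho_n$ with energies $E+s_n$. Along a
subsequence, $\beta_n\to\bar\beta\in B(E)$ and $V_n\to V>0$. Apply
\eqref{eq:barrier} first to any maximizer of energy $E$, with $s=s_n$, and then
to $\rho_n$, with $s=-s_n$. For every $\beta\in B(E)$ we get
\[
 \beta s_n-O(s_n^2)\le\sS(E+s_n)-\sS(E)\le\beta_ns_n+O(s_n^2).
\]
Thus the difference quotient tends to $\bar\beta$. Also $\bar\beta=\max B(E)$ if
the $s_n$ are positive, and $\bar\beta=\min B(E)$ if they are negative.
\end{proof}

We say that $\Lambda$ \emph{skips $\beta_*$ at $E$} if
\[
 \min B_\Lambda(E)<\beta_*<\max B_\Lambda(E),\qquad\beta_*\notin B_\Lambda(E).
\]
By Proposition \ref{prop:der}, $E$ is then a first order phase transition.

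\begin{theorem}[Stability of phase transitions]\label{thm:stab}
Suppose that $\Lambda$ skips $\beta_*$ at $E_*$, and let $\Omega_n\to\Lambda$.
There is an open interval $I\ni E_*$ such that, for large $n$,
$\beta_*\notin B_{\Omega_n}(E)$ for all $E\in I$, and $\Omega_n$ skips $\beta_*$
at exactly one $E_*^n\in I$. Moreover $E^n_*\to E_*$.
\end{theorem}

\begin{proof}
If no interval had the first property, Lemma \ref{lem:conv} would give
$\beta_*\in B_\Lambda(E_*)$. Fix one which has it.

The function $\sS_\Lambda(E)-\beta_*E$ has a strict local minimum at $E_*$. It
is the pointwise limit of the continuous functions
$\varphi_n(E)=\sS_{\Omega_n}(E)-\beta_*E$. So for large $n$ these have local
minima at points $E_*^n\to E_*$. Proposition \ref{prop:der} places $\beta_*$
between the minimum and the maximum of $B_{\Omega_n}(E_*^n)$, and hence
$\beta_*$ is skipped there.

Between two points of $I$ where $\beta_*$ is skipped, $\varphi_n$ would have a
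local maximum. There Proposition \ref{prop:der} would give
$B_{\Omega_n}=\{\beta_*\}$, which is excluded.
\end{proof}

\section{The entropy of $N$ identical disks}

If $\rho$ solves the MFE with $\beta<0$ and has energy $E$, then $U=-\beta\Psi$
and $\lambda=-\beta/Z$ satisfy
\begin{equation}\label{eq:U}
 -\Delta U=\lambda\e^U,\qquad-\beta=\int_\Lambda\lambda\e^U,\qquad
 2\beta^2E=\int_\Lambda\lambda U\e^U,
\end{equation}
with $U=0$ on the boundary. Along a smooth family of solutions the entropy $S$
obeys
\begin{equation}\label{eq:clausius}
 \de S=-\int\ln\rho\,\de\rho=\beta\int\Psi\de\rho=\beta\de E .
\end{equation}

Let $\Lambda_0$ be the union of $N\ge2$ unit disks $D_j$ with disjoint closures.
On each we use the coordinate $z=r\e^{i\vartheta}$ based at its center. A
positive classical solution of $-\Delta U=F(U)$ in a disk, with $F\in C^1$ and
zero boundary values, is radial \cite{GNN}. A radial solution is determined by
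its value at the center. So on each disk $U$ is one of the functions
\[
 u_\mu=-2\ln(1-\mu+\mu r^2),\qquad 0<\mu<1,\quad8\mu(1-\mu)=\lambda .
\]
Direct integration gives
\[
 \int\e^{u_\mu}=\frac\pi{1-\mu},\qquad\int|\nabla u_\mu|^2=16\pi g(\mu),
 \qquad g(\mu)=-\mu-\ln(1-\mu).
\]

For any $(\mu_1,\dots,\mu_N)\in(0,1)^N$ put $b=\sum\mu_j$, and consider the
probability density equal to $\mu_j(1-\mu_j)\e^{u_{\mu_j}}/(\pi b)$ on $D_j$.
Its stream function is $u_{\mu_j}/(8\pi b)$ on $D_j$. Its energy and entropy are
therefore
\begin{equation}\label{eq:ES}
 E=\frac1{8\pi b^2}\sum g(\mu_j),\qquad
 S=1+\ln(\pi b)-8\pi bE+\frac1b\sum f(\mu_j),
\end{equation}
where $f(\mu)=(1-\mu)\ln(1-\mu)-\mu\ln\mu$. The solutions of the MFE with
$\beta<0$ are exactly those of these densities for which $\mu_j(1-\mu_j)$ does
not depend on $j$. They have $\beta=-8\pi b$. Two families will matter.

The \emph{symmetric states} have all $\mu_j=\mu$. Their energy
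$(8\pi N)^{-1}\sum_{k\ge2}\mu^{k-2}/k$ increases from $E_m$ to $\infty$, with
positive derivative. We write $S_s(E)$ and $\beta_s(E)$ for their entropy and
inverse temperature.

The \emph{peaked states} have $\mu_i=1-t$ on one disk and $\mu_j=t$ on the
others, with $0<t<1/2$. Here $b=1+(N-2)t$. We write $E(t)$, $S(t)$, $\beta(t)$
for their energy, entropy and inverse temperature. At $t=1/2$ this family meets
the symmetric one.

\begin{theorem}[Identical disks]\label{thm:equal}
There is $\bar t\in(0,1/2]$ such that $E'(t)<0$ on $(0,\bar t)$ and, with
$\bar E=E(\bar t)>E_m$, the following hold.
\begin{enumerate}[(i)]
\item For $E>\bar E$ the maximizers are the $N$ peaked states with $t<\bar t$
and $E(t)=E$.
\item If $N\ge3$, then $\bar t<1/2$ and $E'(\bar t)<0$. The maximizers at
$\bar E$ are the symmetric state and the $N$ peaked states with $t=\bar t$, and
$\beta_s(\bar E)<\beta(\bar t)$.
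\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Every maximizer is symmetric or peaked.} Otherwise the $\mu_j$ take both
values $t<1/2$ and $1-t$, and, say, $\mu_1=\mu_2=1-t$. As $g'$ is injective, the
gradients of $\sum\mu_j$ and $\sum g(\mu_j)$ are independent at this point. Both
are orthogonal to $(1,-1,0,\dots,0)$. So there is a smooth curve $\mu_j(s)$,
with this initial velocity, along which $b$ and $E$ are constant. Now
$f'(\mu_j)=-2-\ln(\mu_j(1-\mu_j))$ does not depend on $j$, and $\sum\mu_j(s)$ is
constant. Hence
\[
 \sum f(\mu_j(s))=\sum f(\mu_j)+f''(1-t)s^2+o(s^2).
\]
Since $f''(1-t)>0$, the entropy in \eqref{eq:ES} increases, a contradiction.

\emph{The energy of the peaked states.} Put $A(t)=g(1-t)+(N-1)g(t)$. Then
$E'(t)$ has the sign of $P=bA'-2(N-2)A$. We have
\[
 A'=-\frac{1-t}t+\frac{(N-1)t}{1-t}<\frac1t+\frac{(N-1)t}{(1-t)^2}=tA'',
\]
so $P'=bA''-(N-2)A'\ge A''>0$. Moreover $P(0^+)=-\infty$ and
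\[
 P(1/2)=N(N-2)\big(\tfrac32-2\ln2\big),\qquad\tfrac32>2\ln2 .
\]
Thus there is $t_0$ with $E'<0$ on $(0,t_0)$ and $E'>0$ on $(t_0,1/2)$. We have
$t_0=1/2$ if $N=2$, and $t_0<1/2$ if $N\ge3$. Also $E(0^+)=\infty$.

\emph{Comparison.} By strict convexity of $g$, a peaked state has more energy
than the symmetric state with the same $b$. So $E(t)>E_m$, and the symmetric
state of energy $E(t)$ has a larger $b$. That is, $\beta_s(E(t))<\beta(t)$ for
$t<1/2$. By \eqref{eq:clausius}, the difference $\Gamma(t)=S(t)-S_s(E(t))$
satisfies
\[
 \Gamma'(t)=\big(\beta(t)-\beta_s(E(t))\big)E'(t),\qquad\Gamma(1/2)=0.
\]
Hence $\Gamma$ is negative on $[t_0,1/2)$ and strictly decreasing on $(0,t_0]$.
As $t\to0$ the bracket tends to $8\pi(N-1)$, so $\Gamma\to+\infty$. Let $\bar t$
be the zero of $\Gamma$ in $(0,t_0]$; it is smaller than $t_0$ if $N\ge3$. Then
$\Gamma>0$ on $(0,\bar t)$ and $\Gamma<0$ on $(\bar t,1/2)$, which gives (i)
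and (ii).
\end{proof}

\section{Phase transitions for disconnected domains}

Translating the components of a domain, while keeping them disjoint, does not
change the MVP. Dilating all of them by a factor $\kappa$ adds $2\ln\kappa$ to
the entropies, and leaves energies and inverse temperatures unchanged.

\subsection{Low energy}

For $N\ge3$, fix $\beta_*$ strictly between $\beta_s(\bar E)$ and
$\beta(\bar t)$.

\begin{theorem}[Disks with close radii]\label{thm:low}
A union of $N\ge3$ disjoint disks, whose radii have ratios close enough to $1$,
skips $\beta_*$ at some $E_*>E_m$. As the ratios tend to $1$, $E_*\to\bar E$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:equal}, $\Lambda_0$ skips $\beta_*$ at $\bar E$. Take any
sequence of unions of disks whose ratios tend to $1$. We may assume that the
disks are concentric with the $D_j$ and that the smallest radius is $1$. Then
the sequence converges to $\Lambda_0$, and Theorem \ref{thm:stab} applies.
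\end{proof}

\subsection{High energy}

Fix $K\ge1$. Let $H=\operatorname{Re}p_j(z)$ on $D_j$, where the $p_j$ are real
polynomials of degree at most $K+1$. If $H$ is small, the map
$z\mapsto\int_0^z\e^{p_j/2}$ is conformal and close to the identity near
$\overline{D_j}$, and its Jacobian is $\e^H$. Let $\Lambda_H$ be the union of
the $N$ deformed disks so obtained.

A density on $\Lambda_H$ pulls back, as a measure, to a density $\sigma$ on
$\Lambda_0$. Its energy is $\cE(\sigma)$, by conformal invariance, and its
entropy is
\begin{equation}\label{eq:SH}
 \cS(\sigma)+\int\sigma H .
\end{equation}
By \eqref{eq:U}, the MFE with energy $E$ becomes the system
\begin{equation}\label{eq:UH}
 -\Delta U=\lambda\e^{U+H},\quad U|_{\pa\Lambda_0}=0,\qquad
 \frac{\int U\e^{U+H}}{2\lambda\big(\int\e^{U+H}\big)^2}=E
\end{equation}
on $\Lambda_0$, with $\sigma$ proportional to $\e^{U+H}$.

On any domain, we call a solution of \eqref{eq:U} \emph{regular} if the
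differential of $E$, as a function of $(U,\lambda)$, is nonzero on every
solution $(w,\theta)\neq(0,0)$ of
\begin{equation}\label{eq:lin}
 -\Delta w=\e^U(\lambda w+\theta),\qquad w\in H^1_0,\quad\theta\in\R .
\end{equation}
On $\Lambda_H$ this means that the linearization of \eqref{eq:UH} in
$(U,\lambda)$ is injective. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:reg}
Let $E>\bar E$, or $E=\bar E$ and $N\ge3$. At each maximizer in $\Lambda_0$ with
energy $E$, the solutions of \eqref{eq:lin} are the multiples of the tangent to
its family (peaked or symmetric). These maximizers are regular.
\end{lemma}

\begin{proposition}[Continuation]\label{prop:cont}
Let $E$ be as in Lemma \ref{lem:reg}. Each maximizer in $\Lambda_0$ with energy
$E$ extends to a smooth family of regular solutions of \eqref{eq:UH}, indexed by
$(\tilde E,H)$ near $(E,0)$. For such $(\tilde E,H)$, every maximizer in
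$\Lambda_H$ with energy $\tilde E$ lies on one of these finitely many families.
\end{proposition}

\begin{proof}
Write the first equation as $U=\lambda(-\Delta)^{-1}\e^{U+H}$ in
$C(\overline{\Lambda_0})$. The linearization of the system is injective and is a
compact perturbation of the identity. The implicit function theorem gives the
families and their local uniqueness.

Now take maximizers with $(\tilde E_n,H_n)\to(E,0)$. Dilate the components of
$\Lambda_{H_n}$ by a common factor $\kappa_n\to1$, so that they contain the
$D_j$. By Lemma \ref{lem:conv}, along a subsequence $\beta_n$, $Z_n$, $\Psi_n$
converge to those of a maximizer $(U,\lambda)$ in $\Lambda_0$. The pulled back
functions $U_n$ have bounded Laplacians and zero boundary values, so they are
precompact in $C(\overline{\Lambda_0})$. Hence $U_n\to U$ uniformly and
$\lambda_n\to\lambda$, and local uniqueness applies.
\end{proof}

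We now take $H=\eps h+\eps^2c$, where
\[
 h=\sum_{k=2}^{K+1}a_{jk}r^k\cos k\vartheta,\qquad c=c_j\qquad\text{on }D_j .
\]
Near a given energy above $\bar E$, let $S_i(E,\eps)$ be the entropy of the
family peaked in $D_i$. Write $E=E(t)$ with $t<\bar t$, and put $\tau=1-2t$. By
Theorem \ref{thm:equal}, $\tau$ is a smooth function of $E$ with positive
derivative. The following expansion is also proved in the Appendix.

\begin{proposition}\label{prop:exp}
The function $(S_i-S_j)/\eps^2$ extends smoothly to $\eps=0$, where it equals
$\frac\tau b\,(R_i(\tau)-R_j(\tau))$, with
\[
 R_i(\tau)=c_i+\sum_{k=2}^{K+1}\frac{a_{ik}^2}8\,\frac{1-\tau^2}{k^2-\tau^2}.
\]
\end{proposition}

\begin{theorem}[Deformed disks]\label{thm:high}
Let $N\ge2$ and $\bar E<E_1<\dots<E_K$. One can choose $h$ and $c$ so that, for
small $\eps\ne0$, the domain $\Lambda_{\eps h+\eps^2c}$ skips a value at each of
$K$ energies $E_l(\eps)$, with $E_l(\eps)\to E_l$ as $\eps\to0$. At each
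$E_l(\eps)$ there are exactly two maximizers, both regular.
\end{theorem}

\begin{proof}
Let $\tau_l=\tau(E_l)$. By partial fractions in the variable $\tau^2$, there are
real numbers $q_0,q_2,\dots,q_{K+1}$ such that
\[
 Q(\tau):=\prod_{l=1}^K\frac{\tau^2-\tau_l^2}{(l+1)^2-\tau^2}
 =q_0+\sum_{k=2}^{K+1}q_k\frac{1-\tau^2}{k^2-\tau^2}.
\]
Choose $c_1=q_0$, $c_2=0$, and $a_{1k},a_{2k}$ with $a_{1k}^2-a_{2k}^2=8q_k$.
For $j\ge3$ choose $c_j=-1$ and $a_{jk}=0$. Then $R_1-R_2=Q$ has a simple zero
at each $\tau_l$, and $R_j<0\le R_2$ for $j\ge3$.

By Proposition \ref{prop:exp}, for small $\eps\ne0$ the function $S_1-S_2$ has a
simple zero $E_l(\eps)\to E_l$, and there $S_j<S_2$ for $j\ge3$. By
Proposition \ref{prop:cont}, the maximizers at $E_l(\eps)$ are exactly the two
solutions peaked in $D_1$ and in $D_2$. By \eqref{eq:clausius}, their inverse
temperatures are $\pa_ES_1\ne\pa_ES_2$. Every value in between is skipped.
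\end{proof}

\section{Dumbbell domains}

Let $\Lambda$ be as in Theorem \ref{thm:low} or Theorem \ref{thm:high}. A
sequence of \emph{dumbbell domains} consists of connected domains $\Omega_n$
with $\Lambda\subset\Omega_n\subset\Lambda\cup C_n$. Here $C_n$ is a union of
channels around fixed arcs joining the components, and their width tends to
zero.

\begin{theorem}[Phase transitions on dumbbells]\label{thm:dumbbell}
Let $E_*$ be any of the transition energies of $\Lambda$ found in Section 4. For
large $n$, $\sS_{\Omega_n}$ has a first order phase transition at an energy
$E_*^n$, and $E_*^n\to E_*$.
\end{theorem}

\begin{proof}
We have $\Omega_n\to\Lambda$, and $\Lambda$ skips a value $\beta_*$ at $E_*$.
Apply Theorem \ref{thm:stab}.
\end{proof}

This gives both theorems of the Introduction. We add two complements, which
follow from one lemma.

\begin{lemma}\label{lem:diff}
Let $\Lambda$ be any domain and $\Omega_n\to\Lambda$. Let
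$\rho_n\ne\tilde\rho_n$ be maximizers in $\Omega_n$ which converge, as in
Lemma \ref{lem:conv}, to the same regular maximizer. Then $E_n\ne\tilde E_n$ for
large $n$. Along a subsequence, $(\beta_n-\tilde\beta_n)/(E_n-\tilde E_n)$ tends
to the value of $\de\beta/\de E$ on a nonzero solution of \eqref{eq:lin}.
\end{lemma}

\begin{proof}
We use the standard device of normalized differences. Put
\[
 d_n=\|U_n-\tilde U_n\|_2+|\lambda_n-\tilde\lambda_n|,\qquad
 (w_n,\theta_n)=\frac{(U_n-\tilde U_n,\ \lambda_n-\tilde\lambda_n)}{d_n}.
\]
Since $U_n$ and $\tilde U_n$ are uniformly bounded,
$|\Delta w_n|\le C(|w_n|+|\theta_n|)$ in $\Omega_n$. So $w_n$ is bounded in
$H^1$. Along a subsequence $w_n\to w$ in $L^2$ and $\theta_n\to\theta$, with
$\|w\|_2+|\theta|=1$. As in Lemma \ref{lem:comp}, $w\in H^1_0(\Lambda)$.

Subtract the relations \eqref{eq:U} for the two solutions, divide by $d_n$, and
pass to the limit. We find that $(w,\theta)$ solves \eqref{eq:lin}, and that
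$(\beta_n-\tilde\beta_n)/d_n$ and $(E_n-\tilde E_n)/d_n$ tend to
$\de\beta(w,\theta)$ and $\de E(w,\theta)$. The latter is nonzero by regularity.
\end{proof}

\begin{proposition}[Number of maximizers]
In the case of round disks, assume that one radius is strictly the largest and
that the ratios are close enough to $1$. In the case of Theorem \ref{thm:high},
assume nothing more. Then for large $n$ the MVP in $\Omega_n$ has exactly two
solutions at $E_*^n$, and exactly one at every other energy in a fixed
neighborhood of $E_*$.
\end{proposition}

\begin{proof}
First, $\Lambda$ has exactly two maximizers at $E_*$, both regular. For deformed
disks this is part of Theorem \ref{thm:high}. Round disks correspond to
constants $H=H_j$ on $D_j$, say with $H_1$ the largest. By
Proposition \ref{prop:cont} at $\bar E$, there are $N+1$ candidates, all
regular. One which is peaked in $D_j$, $j\ne1$, has more mass there than in
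$D_1$. Exchanging its restrictions to these two disks keeps the energy and
increases \eqref{eq:SH}. Two candidates remain, and both are maximizers because
$\beta_*$ is skipped.

Next, for large $n$ and $E$ near $E_*$, $\Omega_n$ has at most one maximizer of
energy $E$ on each side of $\beta_*$. Otherwise Lemma \ref{lem:conv} would give
pairs of distinct maximizers with equal energies and the same limit, against
Lemma \ref{lem:diff}. By Theorem \ref{thm:stab}, no maximizer has
$\beta=\beta_*$, and both sides are occupied exactly when $E=E_*^n$.
\end{proof}

\begin{proposition}[Convexity]\label{prop:convex}
Let $N\ge3$ and $\Omega_n\to\Lambda_0$, and let $I\subset(\bar E,\infty)$ be a
compact interval. Then $\sS_{\Omega_n}$ is convex on $I$ for large $n$.
\end{proposition}

\begin{proof}
Otherwise, for infinitely many $n$, some function $\sS_{\Omega_n}(E)-\beta_nE$
has a local maximum at an interior point $E_n$ of $I$. By
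Proposition \ref{prop:der}, $B_{\Omega_n}(E_n)=\{\beta_n\}$. The function is not
strictly increasing on any right neighborhood of $E_n$, so there are maximizers
with $\beta\le\beta_n$ whose energies decrease to $E_n$. By
Lemma \ref{lem:conv} they accumulate at a maximizer $\rho_n$ of energy $E_n$.
Choose one of them, $\tilde\rho_n$, with
$\tilde E_n-E_n+\|\tilde\Psi_n-\Psi_n\|_2<1/n$.

Along a subsequence, $\rho_n$ and $\tilde\rho_n$ converge to the same peaked
state. By Lemmas \ref{lem:diff} and \ref{lem:reg}, the nonpositive quotients
$(\tilde\beta_n-\beta_n)/(\tilde E_n-E_n)$ accumulate at
$\beta'(t)/E'(t)=-8\pi(N-2)/E'(t)>0$, a contradiction.
\end{proof}

\appendix
\section{The linearized equation on a disk}

On the unit disk let $W=8\mu(1-\mu)\e^{u_\mu}$, and put
\[
 T(r)=\frac{1-\mu-\mu r^2}{1-\mu+\mu r^2},\qquad\xi_k(r)=r^k\,(k+T(r)),
 \quad k\ge0.
\]
We have $rT'=-(1-T^2)$ and $r^2W=2(1-T^2)$. It follows that
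\[
 (r\pa_r)^2\xi_k-k^2\xi_k+r^2W\xi_k=0 .
\]
So, up to a factor, $\xi_k$ is the only bounded solution of the $k$-th Fourier
component of $\Delta+W$. These functions are classical, see for instance
\cite{BP}. Note that
\[
 \xi_k(1)=k+1-2\mu,\qquad T'(1)=-4\mu(1-\mu).
\]

\begin{proof}[Proof of Lemma \ref{lem:reg}]
If all $\mu_j\ne1/2$, no $\xi_k(1)$ vanishes, and $\Delta+W$ has trivial
Dirichlet kernel on each disk. Then $\theta$ determines $w$ in \eqref{eq:lin},
so the solutions form the line tangent to the family. The energy has nonzero
derivative in that direction, by Section 3.

The peaked maximizers have all $\mu_j\ne1/2$. Suppose that $N\ge3$ and that the
symmetric maximizer at $\bar E$ had $\mu=1/2$. Then $E(t)$ and $S(t)$ would take
the same values at $\bar t$ as at $1/2$, with $E(t)<\bar E$ in between. By
\eqref{eq:clausius} and an integration by parts,
\[
 0=\int_{\bar t}^{1/2}\beta E'\de t
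 =-8\pi(N-2)\int_{\bar t}^{1/2}(\bar E-E(t))\de t<0 ,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
Fix $E$ and $i$. Differentiating \eqref{eq:SH} as in \eqref{eq:clausius}, at
constant energy, gives
\begin{equation}\label{eq:env}
 \pa_\eps S_i=\int\sigma\,(h+2\eps c).
\end{equation}
At $\eps=0$ this vanishes, because $\sigma$ is radial on each disk. Also
$S_i(E,0)$ does not depend on $i$. So $(S_i-S_j)/\eps^2$ is smooth, and it
remains to compute $\frac12\pa_\eps^2S_i$ at $\eps=0$.

On $D_j$ take $\mu=\mu_j$ and put
\[
 v=\sum_ka_{jk}\frac{\xi_k(r)}{\xi_k(1)}\cos k\vartheta .
\]
Then $-\Delta v=Wv$, and $v=h$ on the boundary. The pair
$(\pa_\eps U,\pa_\eps\lambda)=(v-h,0)$ solves the system obtained by
differentiating \eqref{eq:UH} at $\eps=0$. Indeed $h$ is harmonic, and the
energy is stationary because $v$ and $h$ have zero mean on concentric circles.
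By regularity this is the only solution. Hence $\pa_\eps\sigma=\sigma v$, where
$\sigma=W/(8\pi b)$.

By Green's formula,
\[
 \int_{D_j}Wvh=\int_{\pa D_j}h\,\pa_r(h-v)
 =4\pi\mu_j(1-\mu_j)\sum_k\frac{a_{jk}^2}{k+1-2\mu_j}.
\]
Since $4\mu_j(1-\mu_j)=1-\tau^2$, differentiating \eqref{eq:env} yields
\[
 \frac12\,\pa_\eps^2S_i\Big|_{\eps=0}
 =\frac1b\sum_j\Big(c_j\mu_j+\frac{1-\tau^2}{16}
 \sum_k\frac{a_{jk}^2}{k+1-2\mu_j}\Big).
\]
Here $1-2\mu_j=\tau$ for $j\ne i$, and $1-2\mu_i=-\tau$. Subtract the same
expression with $\mu_i$ replaced by $t$ inside the sum, which does not depend on
$i$. What is left is
\[
 \frac1b\Big(c_i\tau+\frac{1-\tau^2}{16}\sum_ka_{ik}^2
 \Big(\frac1{k-\tau}-\frac1{k+\tau}\Big)\Big)=\frac\tau b\,R_i(\tau).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} S.~Baraket, F.~Pacard,
\emph{Construction of singular limits for a semilinear elliptic equation in
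dimension 2}, Calc. Var. Partial Differential Equations \textbf{6} (1998), 1--38.

\bibitem{BJLY} D.~Bartolucci, A.~Jevnikar, Y.~Lee, W.~Yang,
\emph{Non degeneracy, mean field equations and the Onsager theory of 2D
turbulence}, Arch. Ration. Mech. Anal. \textbf{230} (2018), 397--426;
arXiv:1711.09970.

\bibitem{BCN} D.~Benedetto, E.~Caglioti, M.~Nolasco,
\emph{Microcanonical phase transitions for the vortex system},
Math. Mech. Complex Syst. \textbf{12} (2024), no.~1; arXiv:2307.00345.
Statement numbers refer to the arXiv version.

\bibitem{CLMP1} E.~Caglioti, P.-L.~Lions, C.~Marchioro, M.~Pulvirenti,
\emph{A special class of stationary flows for two-dimensional Euler equations: a
statistical mechanics description}, Comm. Math. Phys. \textbf{143} (1992),
501--525.

\bibitem{CLMP2} E.~Caglioti, P.-L.~Lions, C.~Marchioro, M.~Pulvirenti,
\emph{A special class of stationary flows for two-dimensional Euler equations: a
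statistical mechanics description. Part II}, Comm. Math. Phys. \textbf{174}
(1995), 229--260.

\bibitem{D} J.~M.~Danskin, \emph{The theory of max-min, with applications},
SIAM J. Appl. Math. \textbf{14} (1966), 641--664.

\bibitem{GNN} B.~Gidas, W.-M.~Ni, L.~Nirenberg,
\emph{Symmetry and related properties via the maximum principle},
Comm. Math. Phys. \textbf{68} (1979), 209--243.

\bibitem{K} M.~K.-H.~Kiessling,
\emph{Statistical mechanics of classical particles with logarithmic
interactions}, Comm. Pure Appl. Math. \textbf{46} (1993), 27--56.

\bibitem{O} L.~Onsager, \emph{Statistical hydrodynamics},
Nuovo Cimento \textbf{6}, Suppl.~2 (1949), 279--287.

\bibitem{TW} B.~Turkington, N.~Whitaker,
\emph{Statistical equilibrium computations of coherent structures in turbulent
shear layers}, SIAM J. Sci. Comput. \textbf{17} (1996), 1414--1433.

\end{thebibliography}

\end{document}
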